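\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\tri}{\operatorname{tri}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}:}

\title{Testing for Differences in Networks with Interdependent Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
When each link depends on the others, can a single pair of networks show that a treatment changed who wants to link with whom? This paper shows that it can, and at the same rate as if links were independent. The model gives every pair of the $N$ agents its own incentive to link, and lets the probability of a network depend in an arbitrary way on its degrees and its triangles. Two tests based on the $\infty\to1$ operator norm are shown to control size in finite samples. Under regularity conditions that place no bound on the strength of the externalities, they detect changes in log-odds of order $d^{-1/2}$, where the typical degree $d$ ranges from a large constant to a small multiple of $\sqrt N$. No test improves on this rate, even with independent links, and the range of $d$ is optimal up to a factor of order $\sqrt{\ln N}$. One test extends to pairwise stable networks with unrestricted equilibrium selection.
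\end{abstract}

\section{Introduction}
This paper constructs two-sample tests for networks whose links depend on one another. Its starting point is Auerbach (2022), who compares two networks by the $\infty\to1$ norm of their difference and obtains critical values by exchanging links between them at random. That theory takes links to be independent and leaves other models open. Yet interdependence is central to the economics of networks. Agents have limited time for friends, they seek out popular partners, and they value friends in common. Once such externalities are present, two draws from the same model can look very different, and a test built on independence can reject a true null hypothesis with probability close to one.

Is there still a way to detect a change in incentives? The researcher has two observations per pair of agents and at least one unknown parameter per pair. Even simple models with externalities have phase transitions and exponentially slow dynamics (Bhamidi et al.\ 2011; Chatterjee and Diaconis 2013), so weak dependence cannot be taken for granted.

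Section 2 sets out a model with unrestricted pair-specific incentives and unrestricted degree and triangle externalities. The externalities may differ between the two networks. The null hypothesis is that the pair-specific incentives do not.

Section 3 gives a randomization procedure. It uses the pairs that are linked in exactly one network and belong to no triangle of the union of the two. Reassigning these links while holding degrees fixed leaves every unknown part of the null likelihood unchanged.

Section 4 specifies two tests and determines their power. The main result (Theorems 3 and 4) is that the externalities have no effect on the minimax rate. If agents have about $d$ links each, a change in log-odds of order $d^{-1/2}$ is detected, and no test can detect a change of smaller order even when links are known to be independent. The result allows for bounded average degree, heavy-tailed degrees, and a constant share of links in triangles. It holds for $d$ up to a small multiple of $\sqrt N$. Beyond $2\sqrt{N\ln N}$ no valid test has nontrivial minimax power. Theorem 5 extends one test to pairwise stable networks under any equilibrium selection rule.

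The difficulty is power rather than size. Conditioning replaces the unknown dependence with a known one, created by the degree constraints, but this dependence is global: no link can be reassigned by itself. I show that the constraints move the vector of link probabilities by at most $\sqrt{6N}$ in Euclidean norm from that of an independent logit model. The resulting error is of the same order as the noise that the $\infty\to1$ norm already incurs by searching over $4^N$ sign patterns. A separate argument shows that the usable pairs are spread over the whole community, whatever the externalities. Proofs are in the appendix.

\section{Framework}
Section 2.1 gives the model, Section 2.2 the hypotheses and related work, and Section 2.3 some examples.

\subsection{Model}
A network $G$ is a set of unordered pairs of agents in $[N]=\{1,\dots,N\}$. Let $\deg(G)=(\deg_i(G))_{i\in[N]}$ be its degree sequence and $\tri(G)$ the list of its triangles, that is, of the triples of mutually linked agents. The researcher observes two independent networks $D_1$ and $D_2$ with
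\begin{equation}\label{model}
P(D_t=G)\ \propto\ \exp\Big(\sum_{ij\in G}\mu_{ij,t}\Big)\,\Psi_t\big(\deg(G),\tri(G)\big),\qquad t=1,2.
\end{equation}
The \emph{incentives} $\mu_{ij,t}$ are arbitrary real numbers. The \emph{externalities} $\Psi_t$ are arbitrary nonnegative functions for which the right side is not identically zero. Both are unknown. Since $\Psi_t$ is a function of the labeled degrees and triangles, it may treat every agent and every triple differently. A constant $\Psi_t$ gives the model of Auerbach (2022) for unweighted networks with link probabilities in $(0,1)$.

Exchanging links independently is not valid under \eqref{model}. For example, let $D_1$ and $D_2$ be independent uniform partitions of $[N]$ into cliques of size $d+1$, with $d$ a large constant. Weighting the cliques of $D_1$ by random signs shows that the $\infty\to1$ norm of the difference of the adjacency matrices is at least $Nd-2|D_1\cap D_2|$. After independent exchanges it is of order $N\sqrt d$. That test therefore rejects with probability tending to one.

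\subsection{Testing problem}
Write $\theta_{ij}=\mu_{ij,1}-\mu_{ij,2}$. The null hypothesis is
\[
H_0:\ \text{there are numbers } a_1,\dots,a_N \text{ with } \theta_{ij}=a_i+a_j \text{ for all } i\ne j,
\]
and the alternative is that there are not. A term $a_i+a_j$ contributes $\sum_ia_i\deg_i(G)$ to the exponent in \eqref{model} and can be moved into $\Psi_t$. Thus $H_0$ describes the same distributions as the hypothesis $\mu_1=\mu_2$. It covers the case in which $D_1$ and $D_2$ have the same distribution. A rejection means that the treatment changed whom agents prefer as partners, in a way that changes in sociability, popularity, or the taste for triangles cannot explain.

Existing minimax theory for two-sample network testing assumes independent links (Ghoshdastidar et al.\ 2020; Jin et al.\ 2024). Ghosh et al.\ (2026) give two-sample tests for exponential random graph models from repeated draws of each network. Bresler and Nagaraj (2018) and Pelican and Graham (2020) test for the presence of interactions in one network, the latter by conditioning on degrees. Here interactions are permitted under the null hypothesis.

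Two recent papers are closest. Gao and Li (2026) give finite-sample inference under any equilibrium selection for a finite-dimensional parameter. They allow general network statistics and error distributions, but no agent or pair effects. Dano et al.\ (2026) allow unrestricted pair effects and give exact inference on transitivity from four waves of a network. In their model the pair effects are constant over time and the externalities act with a lag. Here the constancy of the pair effects is the hypothesis being tested, and the externalities are simultaneous and nonparametric. To my knowledge no earlier two-sample test has been shown to be valid and rate-optimal in such a model.

\subsection{Example applications and extensions}
\subsubsection{Application 1: exponential random graph models}
Model \eqref{model} contains the star and triangle models of Frank and Strauss (1986) and the alternating star and triangle specifications of Snijders et al.\ (2006), at all parameter values and with arbitrary pair effects added.

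\subsubsection{Application 2: network formation games}
Suppose that the surplus from a link is the increment in the potential
\[
\sum_{ij\in G}\mu_{ij}+\sum_i h_i(\deg_i(G))+\sum_{ijk\in\tri(G)}\gamma_{ijk},
\]
and that randomly chosen pairs revise their link subject to logistic shocks, in the manner of Mele (2017). The stationary distribution has the form \eqref{model} for all $h_i$ and $\gamma_{ijk}$. This includes congestion, capacity constraints, and benefits proportional to a partner's number of friends.

\subsubsection{Extension 1: other subgraphs}
If $\Psi_t$ also depends on the copies of other subgraphs, such as four-cycles, one discards the pairs that lie in such a copy in $D_1\cup D_2$. Lemma 1 and Theorems 1 and 2 then hold with the same proofs.

\subsubsection{Extension 2: persistent links}
The same three results hold if the joint distribution of the networks is multiplied by any function of the sum of their adjacency matrices. This allows a link in one network to raise the chance of the same link in the other.

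\section{Randomization procedure}
Call a pair \emph{free} if it is a link of exactly one of $D_1,D_2$ and lies in no triangle of $D_1\cup D_2$. Let $U$ be the set of free pairs. For $e\in U$, let $X_e=1$ if $e\in D_1$ and $X_e=0$ if $e\in D_2$.

Give every pair a direction, $i\to j$ or $j\to i$, by tossing fair coins independently of each other and of the data. Let $V$ consist of a left copy and a right copy of each agent. A free pair $i\to j$ is regarded as an edge joining the left copy of $i$ to the right copy of $j$. This turns $U$ into a simple bipartite graph on $2N$ vertices without discarding any pair. For $v\in V$, let $U_v$ be the set of edges at $v$ and let $b_v=\sum_{e\in U_v}X_e$. Define
\[
\mathcal K=\Big\{z\in[0,1]^U:\sum_{e\in U_v}z_e=b_v\text{ for all }v\in V\Big\},\qquad \Omega=\mathcal K\cap\{0,1\}^U .
\]
Let $Z$ record the directions, $U$, $D_1\setminus U$, $D_2\setminus U$, and $(b_v)_{v\in V}$. For $z\in\mathbb R^U$ write $\ip{\theta}{z}=\sum_{e\in U}\theta_ez_e$.

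\head{Lemma 1} The degrees and triangles of $D_1$ and $D_2$ are functions of $Z$. Under \eqref{model}, the conditional distribution of $X$ given $Z$ is
\[
\pi_\theta(x)=e^{\ip{\theta}{x}}/\Xi(\theta),\quad x\in\Omega,\qquad\text{where }\Xi(\theta)=\sum_{x\in\Omega}e^{\ip{\theta}{x}}.
\]
Under $H_0$ it is uniform on $\Omega$. $\square$

\medskip
To see this, note that reassigning free pairs between the networks changes neither their union nor their intersection, and so does not change $U$. The data compatible with $Z$ therefore correspond one-to-one with the points of $\Omega$. All of them have the same degrees. They also have the same triangles, since no triangle of the union contains a free pair. The only factor of the likelihood that varies over $\Omega$ is $\exp\sum_{e\in U}[\mu_{e,1}x_e+\mu_{e,2}(1-x_e)]$, which is proportional to $e^{\ip{\theta}{x}}$. Under $H_0$, $\ip{\theta}{z}$ is constant on $\mathcal K$. The removal of pair effects by this kind of conditioning is familiar from Chamberlain (1980).

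Set $X^0=X$, draw $X^1,\dots,X^R$ independently and uniformly from $\Omega$, and let $\bar X$ be the average of all $R+1$ vectors. Given a function $S$ on $\mathbb R^U$, the \emph{randomization test} rejects when
\begin{equation}\label{rand}
\#\big\{r\in\{0,\dots,R\}:S(X^r-\bar X)\ge S(X^0-\bar X)\big\}\le\alpha(R+1).
\end{equation}
Under $H_0$ the $R+1$ statistics are exchangeable given $Z$, so the probability of rejection is at most $\alpha$. I assume throughout that $R\ge2$ and $\alpha(R+1)\ge1$.

The points of $\Omega$ are the subgraphs of a bipartite graph with prescribed degrees. By Jerrum et al.\ (2004), they can be sampled within total variation distance $\eta$ of uniform in time polynomial in $N$ and $\ln(1/\eta)$. Doing so changes size and power by at most $R\eta$.

\section{Two tests based on the $\infty\to1$ norm}
Section 4.1 defines the tests. Section 4.2 describes their power given $Z$, Section 4.3 shows that they are minimax optimal, and Section 4.4 treats equilibrium selection.

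\subsection{Specification}
View $z\in\mathbb R^U$ as a symmetric $N\times N$ matrix that vanishes off $U$. Its $\infty\to1$ norm and the semidefinite relaxation of that norm are
\[
T(z)=\max_{\varphi,\psi\in\{-1,1\}^N}\sum_{i,j}z_{ij}\varphi_i\psi_j,\qquad
S(z)=\max_{\|\varphi_i\|,\|\psi_j\|\le1}\sum_{i,j}z_{ij}\,\varphi_i\cdot\psi_j .
\]
In the second maximum $\varphi_i$ and $\psi_j$ are vectors of any dimension, and $\|\cdot\|$ always denotes the Euclidean norm. The norm $S$ is the one recommended by Auerbach (2022). Grothendieck's inequality gives $T\le S\le1.783\,T$ (see Alon and Naor 2006). The first test is \eqref{rand} with this $S$.

The second test needs no simulation. Let $h(p)=-p\ln p-(1-p)\ln(1-p)$ and define
\[
f_\theta(z)=\ip{\theta}{z}+\sum_{e\in U}h(z_e),\qquad m^\theta=\arg\max_{z\in\mathcal K}f_\theta(z).
\]
As Appendix A.2 shows, $m^\theta$ is the vector of fitted values from a logit regression of $X_e$ on sender and receiver dummies with offset $\theta_e$. The \emph{analytic test} rejects when
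\begin{equation}\label{analytic}
S(X-m^0)>12\sqrt{|U|\,(N+\ln(1/\alpha))}.
\end{equation}
It requires one logit regression and one semidefinite program. Its constant is conservative, so the randomization test is the natural choice at moderate degrees.

\subsection{Consistency}
\subsubsection{Constructions}
Let $u_i$ be the number of free pairs that contain agent $i$, and set
\[
\sigma=\sum_{i\in[N]}\sqrt{u_i},\qquad q^\theta=\sum_{x\in\Omega}x\,\pi_\theta(x).
\]
The vector $q^\theta-q^0$ is the effect of the change in incentives on the conditional link probabilities. The number $\sigma$ measures noise. It is the counterpart of the sum of root row-variances in Auerbach (2022), and it satisfies $\sqrt{2|U|}\le\sigma\le\sqrt{2N|U|}$.

\subsubsection{Consistency}
The first two theorems assume nothing beyond \eqref{model}.

\head{Theorem 1} There is an absolute constant $C$ such that, whenever $T(q^\theta-q^0)>C\sigma$, the randomization test rejects with conditional probability at least $1-(R+1)e^{-\sqrt\sigma}$ given $Z$. $\square$

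\medskip
The condition has the same form as that of Auerbach's Theorem 2 for independent links, and it accommodates any degree heterogeneity. The next result replaces $q^\theta$, which has no closed form, by the logit fit.

\head{Theorem 2} For every $\theta$ and $Z$, $\|q^\theta-m^\theta\|^2\le6N$. Moreover, for every $s>0$,
\[
P\Big(S(X-m^\theta)>12\sqrt{|U|(N+s)}\ \Big|\ Z\Big)\le e^{-s}.\quad\square
\]

Under $H_0$, $m^\theta=m^0$, so the analytic test has level $\alpha$. Under an alternative it rejects with conditional probability at least $1-e^{-s}$ if $s\ge\ln(1/\alpha)$ and $S(m^\theta-m^0)>24\sqrt{|U|(N+s)}$. The researcher can check this condition for any $\theta$ of interest. Inverting the bound gives a confidence set for $\theta$.

The approximation of a random binary matrix with given margins by a maximum entropy matrix is due to Barvinok (2010). His counting estimates are accurate to a factor $N^{O(N)}$. The rate below requires the accuracy $e^{O(N)}$ obtained in Appendix A.2.

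\subsection{Minimax optimality}
\subsubsection{Assumptions and constructions}
Theorems 1 and 2 leave open whether the externalities could arrange $Z$ so that little information survives the conditioning. This section shows that they cannot. Measure the violation of $H_0$ by $\varepsilon\ge0$, where
\[
\varepsilon^2=\text{the average of }(\theta_{ij}-\theta_{kj}+\theta_{kl}-\theta_{il})^2\text{ over distinct }i,j,k,l .
\]
These are the tetrad differences of Graham (2017), and they vanish under $H_0$. Fix an integer $L\ge1$. Below, $C_0$ is a large constant that depends only on $L$.

\head{Assumptions} After moving additive terms into $\Psi_1$ and $\Psi_2$ if necessary:
\begin{itemize}
\item[(A1)] $|\mu_{ij,t}|\le L$ for all $i\neq j$ and $t$.
\item[(A2)] $\varepsilon>0$, and there are a number $A\ge1$ and vectors $\varphi_i,\psi_j$ of length at most one such that $|\theta_{ij}|\le L\varepsilon$ and $|\theta_{ij}-A\varepsilon\,\varphi_i\cdot\psi_j|\le\varepsilon/C_0$ for all $i\ne j$. $\square$
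\end{itemize}

The number $A$ measures the complexity of the change. Suppose that $\theta_{ij}=\beta w(\xi_i,\xi_j)$, where $w$ is symmetric and continuous and the $\xi_i$ are unobserved types in a compact metric space. If the empirical distribution of types converges to one under which $w$ is not additive, then approximating $w$ by a step function gives (A2) for large $N$, with $L$ and $A$ independent of $N$ and of $\beta\neq0$. The baseline incentives need no such structure. Since an additive term can set the density, (A1) is compatible with sparsity.

\head{Constructions} For $d>0$, let $\mathcal E_d$ be the event that both $G=D_1$ and $G=D_2$ satisfy
\begin{itemize}
\item[(E1)] $\sum_i\deg_i(G)\ln(e+\deg_i(G)/d)\le LNd$;
\item[(E2)] $\sum_i\deg_i(G)^2\le N^2/C_0$;
\item[(E3)] all but at most $N/C_0$ agents have at least $d/L$ links that lie in no triangle of $G$. $\square$
\end{itemize}

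This event is observable. (E1) says that the average degree is at most of order $d$, and permits power-law tails with finite mean. For degrees of comparable size, (E2) says that $d$ is at most a small multiple of $\sqrt N$. (E3) permits any fixed share of links below one to lie in triangles.

\subsubsection{Upper and lower bounds}
\head{Theorem 3} For every $L$ there is a $C_0$ with the following property. Suppose that (A1) and (A2) hold, $\alpha\ge e^{-N}$, $d\ge C_0$, and
\[
\varepsilon\ge C_0A/\sqrt d .
\]
Then, for all externalities $\Psi_1$ and $\Psi_2$,
\begin{align*}
P(\mathcal E_d\text{ occurs and the analytic test does not reject})&\le2e^{-N},\\
P(\mathcal E_d\text{ occurs and the randomization test does not reject})&\le(R+2)e^{-N^{1/4}}.\quad\square
\end{align*}

Neither test uses $L$, $A$, $d$, or the types. The next theorem shows that the rate cannot be improved, and that a sparsity condition like (E2) is needed.

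\head{Theorem 4} Let $N\ge12$ and consider any test of $H_0$ with level $\alpha$.
\begin{itemize}
\item[(a)] Let $1\le d\le N/2$, $0<\beta\le1/(2\sqrt d)$, and $L\ge8$. There is an alternative with independent links that satisfies (A1) and (A2) with $A=1$ and $\varepsilon\ge\beta$, has $P(\mathcal E_d)\ge1-300C_0(1/d+d^2/N)$, and against which the power is at most $\alpha+\beta\sqrt d+2e^{-N/18}$. This holds even if level $\alpha$ is required only for two independent Erd\H os--R\'enyi graphs with link probability $d/N$.
\item[(b)] Against any alternative with independent links whose probabilities are all at least $2\sqrt{\ln(N)/N}$, the power is at most $\alpha+1/N$. If level $\alpha$ is required only when $\mu_1=\mu_2$ and $\Psi_1=\Psi_2$, the power is at most $4\alpha+1/N$. $\square$
\end{itemize}

For bounded $A$, the minimax rate is therefore $d^{-1/2}$ with or without externalities. I do not determine the rate for degrees between order $\sqrt N$ and order $\sqrt{N\ln N}$.

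\subsection{Equilibrium selection}
A pairwise stable network need not have a distribution of the form \eqref{model}. In place of \eqref{model}, let $\omega_{ij,t}$ be independent standard logistic shocks and suppose that, almost surely,
\begin{equation}\label{stable}
\begin{aligned}
ij\notin D_t&\ \Longrightarrow\ \omega_{ij,t}\ge\mu_{ij,t}+g_{i,t}(D_t)+g_{j,t}(D_t),\\
ij\in D_t&\ \Longrightarrow\ \omega_{ij,t}\le\mu_{ij,t}+g_{i,t}(D_t)+g_{j,t}(D_t)+\gamma_{ij,t}(D_t).
\end{aligned}
\end{equation}
The $g_{i,t}$ are arbitrary unknown real functions of the whole network. The functions $\gamma_{ij,t}\ge0$ are also unknown, but the researcher specifies a bound $\sum_{ij\in G}\gamma_{ij,t}(G)\le\Gamma(G)$, where $\Gamma$ depends only on $\deg(G)$ and $\tri(G)$. Nothing is assumed about how $(D_1,D_2)$ is chosen among the solutions of \eqref{stable}.

For example, let the joint surplus from the link $ij$ be $\mu_{ij}+g_i(G\setminus ij)+g_j(G\setminus ij)-\omega_{ij}$, plus a bonus in $[0,\bar\gamma]$ when $i$ and $j$ have friends in common. Let each $g_i$ be nondecreasing in the set of links, as is any increasing function of degree or of the number of walks from $i$. Then every network that is pairwise stable with transfers satisfies \eqref{stable}, with $\Gamma(G)$ equal to $\bar\gamma$ times the number of links in triangles.

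Define the observable penalty
\[
\kappa=\sum_{t=1}^2\Big(\Gamma(D_t)+\sum_{i\in[N]}\ln\big[(\deg_i(D_t)+1)(\deg_i(D_t)+2)\big]\Big).
\]

\head{Theorem 5} Under \eqref{stable}, the test that rejects when
\[
S(X-m^0)>12\sqrt{|U|(N+\kappa+\ln(1/\alpha))}
\]
has level $\alpha$ for $H_0$. For $C_0=C_0(L)$ large enough, if (A1) and (A2) hold, $\alpha\ge e^{-N}$, and $d\ge C_0$, then
\[
P\Big(\mathcal E_d\text{ occurs},\ \kappa\le\frac{\varepsilon^2Nd}{C_0A^2},\text{ and the test does not reject}\Big)\le2e^{-N}.\quad\square
\]

On $\mathcal E_d$ the degree terms of $\kappa$ total at most $4N\ln(Ld+2)$. In the example, with $A$ bounded, a change is thus detected once $\varepsilon^2$ is a large multiple of both $\ln(d)/d$ and $\bar\gamma$ times the share of links in triangles. I do not claim that this rate is optimal.

\section{Conclusion}
Independence of links is not needed to test for a change in linking incentives. In sparse networks, one observation of each network supports tests that are valid under arbitrary degree and triangle externalities and that attain the minimax rate of the independent model. The analysis is confined to unweighted links and relies on the logit form. Whether the same holds for weighted links or for shocks with an unknown distribution remains open.

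\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alon, N. and A. Naor (2006). Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM Journal on Computing} 35, 787--803.

Anari, N. and S. Oveis Gharan (2017). A generalization of permanent inequalities and applications in counting and optimization. \emph{Proceedings of STOC 2017}. arXiv:1702.02937.

Auerbach, E. (2022). Testing for differences in stochastic network structure. \emph{Econometrica} 90, 1205--1223. arXiv:1903.11117.

Barvinok, A. (2010). On the number of matrices and a random matrix with prescribed row and column sums and 0--1 entries. \emph{Advances in Mathematics} 224, 316--339.

Bhamidi, S., G. Bresler, and A. Sly (2011). Mixing time of exponential random graphs. \emph{Annals of Applied Probability} 21, 2146--2170.

Bresler, G. and D. Nagaraj (2018). Optimal single sample tests for structured versus unstructured network data. arXiv:1802.06186.

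Chamberlain, G. (1980). Analysis of covariance with qualitative data. \emph{Review of Economic Studies} 47, 225--238.

Chatterjee, S. and P. Diaconis (2013). Estimating and understanding exponential random graph models. \emph{Annals of Statistics} 41, 2428--2461.

Dano, K., B. S. Graham, and Y. Sbai Sassi (2026). Homophily and transitivity in dynamic network formation. arXiv:2609.14049.

Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 35, 1317--1321.

Frank, O. and D. Strauss (1986). Markov graphs. \emph{Journal of the American Statistical Association} 81, 832--842.

Gao, W. Y. and M. Li (2026). Single-network finite-sample inference in strategic network formation models. arXiv:2607.27505.

Ghosh, S., R. N. Karmakar, and S. Lahiry (2026). Maximum entropy based testing in network models: ERGMs and constrained optimization. arXiv:2602.20844.

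Ghoshdastidar, D., M. Gutzeit, A. Carpentier, and U. von Luxburg (2020). Two-sample hypothesis testing for inhomogeneous random graphs. \emph{Annals of Statistics} 48, 2208--2229.

Graham, B. S. (2017). An econometric model of network formation with degree heterogeneity. \emph{Econometrica} 85, 1033--1063.

Jerrum, M., A. Sinclair, and E. Vigoda (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{Journal of the ACM} 51, 671--697.

Jin, J., Z. T. Ke, S. Luo, and Y. Ma (2024). Optimal network pairwise comparison. arXiv:2408.06987.

McKay, B. D. (1981). Subgraphs of random graphs with specified degrees. \emph{Congressus Numerantium} 33, 213--223.

Mele, A. (2017). A structural model of dense network formation. \emph{Econometrica} 85, 825--850.

Mossel, E., J. Neeman, and A. Sly (2015). Reconstruction and estimation in the planted partition model. \emph{Probability Theory and Related Fields} 162, 431--461.

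Pelican, A. and B. S. Graham (2020). An optimal test for strategic interaction in social and economic network formation between heterogeneous agents. arXiv:2009.00212.

Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. \emph{Journal of Combinatorial Theory, Series A} 77, 161--164.

Schrijver, A. (1983). Bounds on the number of Eulerian orientations. \emph{Combinatorica} 3, 375--380.

Sheffield, S. (2005). Random surfaces. \emph{Ast\'erisque} 304.

Shtarkov, Y. M. (1987). Universal sequential coding of single messages. \emph{Problems of Information Transmission} 23(3).
\par}

\appendix
\section{Proofs}
In Sections A.1 and A.2 all probabilities are conditional on $Z$, and $U$ is nonempty, since the claims are trivial otherwise.

\subsection{Theorem 1}
\head{Lemma 2} Let $F\subseteq U$, let $W\subseteq V$ be the set of endpoints of its edges, and let $K=\sum_{v\in W}\ln(1+|U_v|)$. Let $\mathcal A$ be the set of $a\in[-1,1]^U$ that vanish off $F$. If $X\sim\pi_\theta$, then for all $a\in\mathcal A$ and $s>0$,
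\[
P\big(\ip{a}{X-q^\theta}>2K+3\sqrt{|F|s}\big)\le e^{-s}.\quad\square
\]

\head{Proof of Lemma 2} For $E\subseteq U$, let $\mathcal B(E)$ be the set of $\tau\in\{-1,1\}^E$ that sum to zero at every vertex, extended by zero off $E$. Only sets with $\mathcal B(E)\neq\emptyset$ are considered.

The proof repeatedly superposes two independent copies, a device familiar from dimer and random surface models (Sheffield 2005). If $X,X'$ are independent draws from $\pi_\theta$, the probability of a realization depends only on $X+X'$. So given $X+X'$, the difference $X-X'$ is uniform on $\mathcal B(E)$, where $E=\{e:X_e\ne X'_e\}$. Likewise, if $\tau,\tau'$ are independent and uniform on $\mathcal B(E)$, then given $\tau+\tau'$ the vector $(\tau-\tau')/2$ is uniform on $\mathcal B(E')$, where $E'=\{e:\tau_e\ne\tau'_e\}$.

For $\tau$ uniform on $\mathcal B(E)$ put $\Phi_E(\lambda)=\max_{a\in\mathcal A}\ln\mathbb Ee^{\lambda\ip{a}{\tau}}$. I show by induction that for every $E$ and every $\lambda\in\{1,\frac12,\frac14,\dots\}$,
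\begin{equation}\label{boot}
\Phi_E(\lambda)\le\frac{\lambda^2|F\cap E|+2\lambda K}{1+\lambda}.
\end{equation}

The first step is the case $\lambda=1$. Read $\tau_e=1$ as orienting $e$ from its left end to its right end, and $\tau_e=-1$ as the reverse. Then $\mathcal B(E)$ is the set of Eulerian orientations of $E$. Given $\tau$, pair the incoming with the outgoing edges uniformly at random at each vertex outside $W$. The number of choices does not depend on $\tau$, so given the resulting unordered pairs, $\tau$ is uniform over the compatible Eulerian orientations. The pairs chain $E$ into closed trails that avoid $W$ and trails with both ends in $W$. The latter are the edges of a multigraph on $W$, possibly with loops, and they receive a uniform Eulerian orientation. Each edge of $F\cap E$ is a trail by itself.

Let $k_v\le|U_v|$ be the degrees of this multigraph. The following bound is due to Schrijver (1983). Each of the $\prod_v(k_v-1)!!$ ways to pair the half-edges at every vertex is compatible with some Eulerian orientation, and each Eulerian orientation is compatible with $\prod_v(k_v/2)!$ of them. An orientation by independent fair coins is therefore Eulerian with probability at least
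\[
\prod_{v\in W}\frac{(k_v-1)!!}{(k_v/2)!\,2^{k_v/2}}=\prod_{v\in W}2^{-k_v}\binom{k_v}{k_v/2}\ge\prod_{v\in W}\frac1{1+k_v}\ge e^{-K}.
\]
Hence $\mathbb Ee^{\ip{a}{\tau}}\le e^K\prod_{e\in F\cap E}\cosh a_e\le e^{K+|F\cap E|/2}$, which is \eqref{boot} for $\lambda=1$.

The second step passes from $2\lambda$ to $\lambda$. Let $\rho=2\lambda/(1+2\lambda)$ and note that $2|F\cap E'|=|F\cap E|-\sum_{e\in F}\tau_e\tau'_e$. Since $\tau'$ and $-\tau'$ have the same distribution,
\begin{align*}
\big(\mathbb Ee^{\lambda\ip{a}{\tau}}\big)^2&=\mathbb Ee^{\lambda\ip{a}{\tau-\tau'}}\le\mathbb Ee^{\Phi_{E'}(2\lambda)}\\
&\le\exp\Big(\frac{2\lambda^2|F\cap E|+4\lambda K}{1+2\lambda}\Big)\,\mathbb E\exp\Big(-\rho\lambda\sum_{e\in F}\tau'_e\tau_e\Big).
\end{align*}
Given $\tau'$, the restriction of $-\tau'$ to $F$ belongs to $\mathcal A$. As $\rho<1$, Jensen's inequality bounds the last expectation by $e^{\rho\Phi_E(\lambda)}$. Maximizing over $a$ gives
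\[
(2-\rho)\Phi_E(\lambda)\le\frac{2\lambda^2|F\cap E|+4\lambda K}{1+2\lambda},
\]
and $2-\rho=2(1+\lambda)/(1+2\lambda)$. This proves \eqref{boot}.

To finish, Jensen's inequality and \eqref{boot} give
\[
\mathbb Ee^{\lambda\ip{a}{X-q^\theta}}\le\mathbb Ee^{\lambda\ip{a}{X-X'}}\le e^{\lambda^2|F|+2\lambda K}.
\]
So $\ip{a}{X-q^\theta}$ exceeds $2K+\lambda|F|+s/\lambda$ with probability at most $e^{-s}$. If $s\le|F|$, take $\lambda$ between $\frac12\sqrt{s/|F|}$ and $\sqrt{s/|F|}$. If $s>|F|$, use $\ip{a}{X-q^\theta}\le|F|$. $\square$

\head{Lemma 3} There is an absolute constant $C_1$ such that, for every $\theta$ and $X\sim\pi_\theta$, $P(S(X-q^\theta)>C_1\sigma)\le e^{-\sqrt\sigma}$. $\square$

\head{Proof of Lemma 3} For $k\ge0$ let $F_k$ be the set of free pairs with $2^k\le\min(u_i,u_j)<2^{k+1}$, and let $n_k$ be the number of agents with $u_i\ge2^k$. Then $|F_k|\le2^{k+1}n_k$. Sums below run over the $k$ with $F_k\ne\emptyset$. For these $k$ the $n_k$ are distinct positive integers, and $2^k\le\max_iu_i\le\sigma$.

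The norm $T$ of the restriction of a vector $z$ to $F_k$ is the maximum of $2\ip{a}{z}$ over at most $4^{n_k}$ vectors $a\in\{-1,0,1\}^{F_k}$. Apply Lemma 2 to each of them with $s=3n_k+\sqrt\sigma$. Outside an event of probability at most $\sum_ke^{-n_k-\sqrt\sigma}\le e^{-\sqrt\sigma}$,
\[
T(X-q^\theta)\le8\sum_k\sum_{i:u_i\ge2^k}\ln(1+u_i)+6\sum_k\sqrt{2^{k+1}n_k(3n_k+\sqrt\sigma)} .
\]
The double sum is at most $\sum_{i:u_i\ge1}(1+\log_2u_i)\ln(1+u_i)=O(\sigma)$. Summing a geometric series for each agent gives $\sum_k2^{k/2}n_k=O(\sigma)$. Finally $2^{k/2}n_k\le\sigma$, so $\sum_k(2^kn_k\sqrt\sigma)^{1/2}\le\sigma^{3/4}\sum_k2^{k/4}=O(\sigma)$. The claim follows from $S\le1.783\,T$. $\square$

\head{Proof of Theorem 1} By Lemma 3, with probability at least $1-(R+1)e^{-\sqrt\sigma}$ every $X^r$ is within $C_1\sigma$ of its mean in the norm $S$. Every $X^r-\bar X$ is then within $2C_1\sigma$ of its mean. That mean is $\frac R{R+1}(q^\theta-q^0)$ for $r=0$ and $-\frac1{R+1}(q^\theta-q^0)$ otherwise. So for all $r\ge1$,
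\[
S(X^0-\bar X)-S(X^r-\bar X)\ge\frac{R-1}{R+1}S(q^\theta-q^0)-4C_1\sigma .
\]
This is positive if $T(q^\theta-q^0)>12C_1\sigma$. The left side of \eqref{rand} then equals one, and the test rejects. $\square$

\subsection{Theorem 2}
I begin with three elementary facts. Let $\Lambda$ be the logistic distribution function, and $\kl(z,p)$ the Kullback--Leibler divergence of Bernoulli$(z)$ from Bernoulli$(p)$.

First, since $h''\le-4$, we have $f_\theta(m^\theta)-f_\theta(z)\ge2\|m^\theta-z\|^2$ on $\mathcal K$. Adding this inequality for two parameters gives
\begin{equation}\label{mono}
4\|m^\theta-m^{\theta'}\|^2\le\ip{\theta-\theta'}{m^\theta-m^{\theta'}}.
\end{equation}

Second, for $x,y\in\mathbb R^N$ and a free pair $e=(i\to j)$, put $\eta_e=\theta_e+x_i+y_j$. The negative logit log-likelihood is $\ell_\theta(x,y)=\sum_{e\in U}[\ln(1+e^{\eta_e})-X_e\eta_e]$. It satisfies
\[
\ell_\theta(x,y)+\ip{\theta}{X}=\max_{z\in[0,1]^U}\big[f_\theta(z)+\ip{\eta-\theta}{z-X}\big].
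\]
By the minimax theorem, the infimum of this expression over $(x,y)$ is $f_\theta(m^\theta)$. For $z\in\mathcal K$, direct calculation gives $\sum_e\kl(z_e,\Lambda(\eta_e))=\ell_\theta(x,y)+\ip{\theta}{X}-f_\theta(z)$. Taking $z=m^\theta$ shows that
\begin{equation}\label{fit}
\Lambda(\eta)\to m^\theta\text{ along every minimizing sequence of }\ell_\theta .
\end{equation}
By lower semicontinuity of $\kl$,
\begin{equation}\label{pyth}
\sum_{e\in U}\kl(z_e,m^\theta_e)\le f_\theta(m^\theta)-f_\theta(z)\qquad\text{for all }z\in\mathcal K.
\end{equation}

Third, define
\[
w_v(z)=\Big(1+12\sum_{e\in U_v}z_e(1-z_e)\Big)^{1/2},\qquad \kl_v(z,p)=\sum_{e\in U_v}\kl(z_e,p_e).
\]
For unit vectors $(a,b)$ and $(a',b')$, the identity $2(ab-a'b')=(a-a')(b+b')+(a+a')(b-b')$ shows that $|ab-a'b'|$ is at most the distance between them. For $(\sqrt z,\sqrt{1-z})$ and $(\sqrt p,\sqrt{1-p})$ this is the Hellinger distance, which is at most $\kl(z,p)^{1/2}$. The triangle inequality then gives
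\begin{equation}\label{hell}
w_v(p)\le w_v(z)+\sqrt{12\kl_v(z,p)}\le w_v(z)\big(1+\sqrt{12\kl_v(z,p)}\big).
\end{equation}

Two published results are used. A real polynomial is \emph{stable} if it has no zero at which all variables have positive imaginary part. Elementary symmetric polynomials are stable, and stability is preserved by products and by positive rescaling of the variables.

\head{Theorem (Anari and Oveis Gharan 2017, Theorem 1.1)} Let $P(y)=\sum_xP_xy^x$ and $Q(y)=\sum_xQ_xy^x$, where $x$ ranges over $\{0,1\}^U$ and $y^x=\prod_ey_e^{x_e}$, be stable with nonnegative coefficients. Then for every $z\in[0,1]^U$,
\[
\sum_xP_xQ_x\ge e^{-\sum_eh(z_e)}\ \inf_{y>0}\frac{P(y)}{y^z}\ \inf_{y>0}\frac{Q(y)}{y^z}.
\]

\head{Theorem (Darroch 1964)} If a sum of independent Bernoulli variables has an integer mean, then the mean is a most likely value.

\head{Lemma 4} For every $\theta$,
\[
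f_\theta(m^\theta)-\sum_{v\in V}\big[\ln w_v(m^\theta)+1\big]\ \le\ \ln\Xi(\theta)\ \le\ f_\theta(q^\theta)-\sum_{v\in V}\big[\ln w_v(q^\theta)-2.1\big].\quad\square
\]

\head{Proof of Lemma 4} Write $m=m^\theta$ and $q=q^\theta$. The first step is the lower bound. Let $E_v(y)$ be the elementary symmetric polynomial of degree $b_v$ in $(y_e)_{e\in U_v}$. Let $P$ be the product of the $E_v$ over left vertices, with $y_e$ replaced by $e^{\theta_e}y_e$, and let $Q$ be the product over right vertices. Then $\sum_xP_xQ_x=\Xi(\theta)$, so
\begin{equation}\label{aog}
\ln\Xi(\theta)\ge\ip{\theta}{m}-\sum_{e\in U}h(m_e)+\sum_{v\in V}\inf_{y>0}\ln\frac{E_v(y)}{\prod_{e\in U_v}y_e^{m_e}} .
\end{equation}
I claim that the term for $v$ is at least $\sum_{e\in U_v}h(m_e)-\ln w_v(m)-1$. This is immediate if $b_v\in\{0,|U_v|\}$. Otherwise the ratio is unchanged when $y$ is multiplied by a scalar, so we may assume that the numbers $p_e=y_e/(1+y_e)$ sum to $b_v$ over $U_v$. Let $Y$ be a sum of independent Bernoulli$(p_e)$ variables, $e\in U_v$. The logarithm of the ratio equals
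\[
\ln\Pr(Y=b_v)+\sum_{e\in U_v}h(m_e)+\kl_v(m,p).
\]
Add an independent uniform variable on $[-\frac12,\frac12]$ to $Y$. By Darroch's theorem the sum has a density bounded by $\Pr(Y=b_v)$. A density bounded by $M$ has variance at least $1/(12M^2)$, so $\Pr(Y=b_v)\ge1/w_v(p)$. The claim now follows from \eqref{hell} and $\min_{k\ge0}[k-\ln(1+\sqrt{12k})]=\frac13-\ln3>-1$. Since every edge has two endpoints, \eqref{aog} gives the lower bound.

The second step is the upper bound. Let $P_q$ be the product Bernoulli measure with mean $q$. Since $\pi_\theta$ also has mean $q$, its divergence from $P_q$ equals $f_\theta(q)-\ln\Xi(\theta)$. Since $\pi_\theta$ is supported on $\Omega$, this divergence is at least $-\ln P_q(\Omega)$. Hence $\ln\Xi(\theta)\le f_\theta(q)+\ln P_q(\Omega)$.

By Fourier inversion, a sum of independent Bernoulli variables with variance $\nu$ takes any given value with probability at most
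\[
\frac1{2\pi}\int_{-\pi}^\pi e^{-\nu(1-\cos u)}\,du\le\min\Big(1,\sqrt{\frac\pi{8\nu}}\Big)\le\sqrt{\frac6{1+12\nu}} .
\]
Order the vertices. Put $c_e=12q_e(1-q_e)\le3$, and let $Y_v$ be the sum of $c_e$ over the edges from $v$ to later vertices. Reveal these groups of edges in order. The constraint at $v$ involves only the group of $v$ and edges already revealed, so $P_q(\Omega)\le\prod_v(6/(1+Y_v))^{1/2}$.

Now average over orders, as in Radhakrishnan (1997), by giving the vertices independent uniform times. The graph is simple. So given the time of $v$, we have $Y_v=\sum_{e\in U_v}c_eB_e$ with independent Bernoulli$(r)$ variables $B_e$, and $r$ itself is uniform on $(0,1)$. Put $c=\sum_{e\in U_v}c_e=w_v(q)^2-1$. Conditionally on $r$,
\[
rc\;\mathbb E\frac1{1+Y_v}\le\sum_{e\in U_v}\mathbb E\frac{c_eB_e}{1+Y_v-c_eB_e}\le4\,\mathbb E\frac{Y_v}{1+Y_v}.
\]
Rearranging gives $\mathbb E[1/(1+Y_v)\mid r]\le4/(4+rc)\le4/(r\,w_v(q)^2)$. By Jensen's inequality and $\mathbb E\ln(1/r)=1$,
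\[
\mathbb E\,\tfrac12\ln\frac6{1+Y_v}\le\tfrac12(1+\ln24)-\ln w_v(q)\le2.1-\ln w_v(q).
\]
Summing over $v$ gives the upper bound. $\square$

\head{Proof of Theorem 2} Let $\delta=[f_\theta(m^\theta)-f_\theta(q^\theta)]/(2N)$. By \eqref{pyth}, the average of $\kl_v(q^\theta,m^\theta)$ over the $2N$ vertices is at most $2\delta$. Lemma 4, \eqref{hell}, and concavity give
\[
\delta\le3.1+\frac1{2N}\sum_{v\in V}\ln\frac{w_v(m^\theta)}{w_v(q^\theta)}\le3.1+\ln\big(1+\sqrt{24\delta}\big).
\]
This fails for all $\delta\ge6$. Hence $2\|q^\theta-m^\theta\|^2\le2N\delta\le12N$, which is the first claim.

The first claim holds for every parameter, and \eqref{mono} gives $\|m^{\theta+ua}-m^\theta\|\le u\|a\|/4$ for $u\ge0$. So for any $a\in\mathbb R^U$,
\[
\ln\mathbb Ee^{\ip{a}{X-m^\theta}}=\int_0^1\ip{a}{q^{\theta+ua}-m^\theta}\,du\le\sqrt{6N}\,\|a\|+\|a\|^2/8 .
\]
Applying this to multiples of $a$ shows that $\ip{a}{X-m^\theta}$ exceeds $\|a\|(\sqrt{6N}+\sqrt{s/2})$ with probability at most $e^{-s}$. Now $T(z)$ is the maximum of $2\ip{a}{z}$ over at most $4^N$ vectors with $\|a\|^2\le|U|$. With probability at least $1-e^{-s}$, therefore,
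\[
S(X-m^\theta)\le1.783\cdot2\sqrt{|U|}\Big(\sqrt{6N}+\sqrt{(N\ln4+s)/2}\Big)\le12\sqrt{|U|(N+s)}.\quad\square
\]

\subsection{Theorem 3}
In this section $d\ge C_0$, and $\mathcal E_d$ may be assumed nonempty. For $C_0\ge2L$, (E2) and (E3) then imply $N\ge C_0$ and $d\le LN$. On $\mathcal E_d$, (E1) gives $|U|\le LNd$. The first lemma says that the free links of each network meet any large set of pairs many times. Its proof uses the switching method (McKay 1981).

\head{Lemma 5} For each $\rho\in(0,1)$ there is a $\zeta>0$, depending only on $L$ and $\rho$, such that the following holds under (A1) once $C_0$ is large enough in terms of $L$ and $\rho$. For any fixed set $B$ of at least $\rho N^2$ pairs and $t\in\{1,2\}$,
\[
P\big(\mathcal E_d\text{ occurs and }|B\cap U\cap D_t|<\zeta Nd\big)\le e^{-\zeta Nd/16}.\quad\square
\]

\head{Proof of Lemma 5} By symmetry take $t=1$. Set $\ln M=16L^2/\rho$ and $\zeta=\rho/(128L^3e^{4L+1})$. Call a link of a network \emph{movable} if it lies in no triangle of that network and both its ends have degree at most $Md$. Condition on $D_2=H$, on $\deg(D_1)$ and $\tri(D_1)$, and on the set of links of $D_1$ that are not movable, at values for which $\mathcal E_d$ occurs. Over the remaining possibilities $G$ for $D_1$, the probability of $G$ is proportional to $\exp\sum_{e\in G}\mu_{e,1}$.

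The number $n_i\le Md$ of movable links at $i$ is the same for all these $G$. By (E1), the degrees above $Md$ sum to at most $LNd/\ln M$. So at most $4L^2N/\ln M=\rho N/4$ agents have more than $d/(2L)$ links that have an end of degree above $Md$. With (E3) and $C_0\ge4/\rho$, all but at most $\rho N/2$ agents have $n_i\ge d/(2L)$. Hence
\begin{equation}\label{counts}
\frac{Nd}{4L}\le\sum_in_i\le LNd,\qquad\sum_{ij\in B}n_in_j\ge\frac{\rho N^2d^2}{8L^2}.
\end{equation}
Call two agents \emph{close} in a network if they are equal or joined by a path of at most two links. By (E2), the number of ordered close pairs in $G\cup H$ is at most $N+\sum_i\deg_i(G\cup H)^2\le5N^2/C_0$. Put $J=5M^2N^2d^2/C_0$.

A \emph{switch} of $G$ is a tuple $(i,j,k,l)$ such that $ik$ and $jl$ are movable and neither $i,j$ nor $k,l$ are close in $G$. Its four agents are distinct. The closeness requirement excludes at most $2J$ tuples. The switch produces the network $G'$ in which $ik,jl$ are replaced by $ij,kl$. No degree changes, no triangle is created or destroyed, and the new links are movable. So $G'$ is one of the remaining possibilities, and $P(G)\le e^{4L}P(G')$. Also, $G'$ and the tuple determine $G$. Consider a family of switches leading from a set of networks $\mathcal G$ into a set $\mathcal G'$. If at least $a$ of them leave each member of $\mathcal G$ and at most $a'$ enter each member of $\mathcal G'$, then
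\begin{equation}\label{switch}
a\,P(\mathcal G)\le e^{4L}a'\,P(\mathcal G').
\end{equation}

The first step bounds from below the number $Y$ of movable links in $B$. From a network with $Y\le s$, use the switches with $ij\in B$. By \eqref{counts} there are at least $\rho N^2d^2/(8L^2)-2J\ge\rho N^2d^2/(16L^2)$ of them. They lead to networks with $Y\le s+2$. In such a network there are at most $2(s+2)$ choices of $(i,j)$ and $LNd$ choices of $(k,l)$. By \eqref{switch}, $P(Y\le s)\le e^{-1}P(Y\le s+2)$ whenever $s+2\le4\zeta Nd$. Iterating gives
\[
P(Y\le2\zeta Nd)\le e^{-\lfloor\zeta Nd\rfloor}.
\]

The second step bounds the number of movable links that are not free. Call a set $F$ of movable links \emph{supported} if the ends of each link in $F$ are close in $(G\setminus F)\cup H$. Subsets of supported sets are supported. Let $Y'$ be the largest size of a supported set.

A movable link $e$ that is not free belongs to $H$, or to a triangle of $G\cup H$ that is not a triangle of $G$. In either case its ends are joined in $G\cup H$ by a path of at most two links, of which at most one is outside $H$, and that one is not $e$. Mark each link of $G$ independently with probability $\frac12$. Keep such an $e$ if it is marked and the link of its path outside $H$, if there is one, is unmarked. The kept links form a supported set, and each $e$ is kept with probability at least $\frac14$. So at most $4Y'$ movable links are not free.

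Let $s$ be an integer with $\zeta Nd/8\le s\le\zeta Nd/2$. For each $G$ with $Y'\ge s$, fix a supported set $F$ of size $s$ and a supporting path for each of its links. Together these involve at most $3s$ links. Use the switches in which $ik\in F$ and $jl$ is not one of these links. Their number is at least
\[
2s\Big(\frac{Nd}{4L}-6s\Big)-2J\ge\frac{\zeta N^2d^2}{64L}.
\]
All the supporting paths survive the switch. So $F\setminus\{ik\}$ is supported in $G'$, and $i,k$ are close in $G'\cup H$. Given $G'$, there are thus at most $5N^2/C_0$ choices of $(i,k)$ and $(Md)^2$ choices of $(j,l)$, or $J$ in all. For large $C_0$, \eqref{switch} gives $P(Y'\ge s)\le e^{-1}P(Y'\ge s-1)$. Iterating gives
\[
P(Y'\ge\zeta Nd/4)\le e^{-\lfloor\zeta Nd/8\rfloor}.
\]
Outside these two events, $|B\cap U\cap D_1|\ge Y-4Y'\ge\zeta Nd$. Their probabilities sum to at most $e^{-\zeta Nd/16}$ for large $C_0$. $\square$

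\medskip
From here on, $c$, $c_0$, $c_1$, and $C$ are positive constants that depend only on $L$, and not on $C_0$. The values of $c$ and $C$ may change from line to line.

\head{Lemma 6} Under (A1) and (A2), for $C_0$ large enough, the probability that $\mathcal E_d$ occurs and one of the inequalities
\[
|U|\ge N,\qquad S(m^\theta-m^0)\ge c\,\varepsilon Nd/A
\]
fails is at most $e^{-cNd}$. $\square$

\head{Proof of Lemma 6} The first step concerns the directions. Tetrad differences are at most $4L\varepsilon$ in absolute value and have mean square $\varepsilon^2$. So a fraction at least $3/(64L^2)$ of them have absolute value at least $\varepsilon/2$. Call such a tuple $(i,j,k,l)$ \emph{active} if also $i\to j$, $k\to j$, $k\to l$, and $i\to l$, which has probability $1/16$. One coin affects at most $8N^2$ tuples. By the bounded differences inequality, there are at least $c_0N^4$ active tuples outside an event of probability $e^{-cN^2}$.

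Put $\delta=c_0/32$. For $I,I'\subseteq[N]$, let $B_{I,I'}$ be the set of pairs $i\to j$ with $i\in I$ and $j\in I'$. By Hoeffding's inequality and a union bound, outside an event of probability $e^{-cN^2}$ we have $|B_{I,I'}|\ge\delta^2N^2/4$ whenever $|I|,|I'|\ge\delta N$. Fix directions with both properties.

The second step applies Lemma 5 to a small family of sets. Let $|a|_\circ$ be the distance from $a$ to the nearest multiple of $8L\varepsilon$. It obeys the triangle inequality, is at most $|a|$, and equals $|a|$ when $a$ is a tetrad difference. For $x,y\in\mathbb R^N$ let
\[
B(x,y)=\{i\to j:\ |\theta_{ij}+x_i+y_j|_\circ\ge\varepsilon/8\}.
\]
The terms $x,y$ cancel in the tetrad difference of an active tuple, so one of its four pairs lies in $B(x,y)$. A directed pair belongs to at most $4N^2$ active tuples. Hence $|B(x,y)|\ge c_0N^2/4$, and $|B(x,y)\cap B_{I,I'}|\ge c_0N^2/8$ whenever $|I|,|I'|\ge(1-2\delta)N$.

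Consider these intersections for $x,y$ with entries in $(\varepsilon/16)\mathbb Z\cap[0,8L\varepsilon)$, together with the sets $B_{I,I'}$ for $|I|,|I'|\ge\delta N$. There are at most $e^{CN}$ such sets, and $d\ge C_0$. By Lemma 5 and a union bound, the following hold on $\mathcal E_d$ outside an event of probability $e^{-cNd}$.
\begin{itemize}
\item[(i)] If $|I|,|I'|\ge\delta N$, then $B_{I,I'}$ contains at least $c_1Nd$ free pairs with $X_e=1$ and at least $c_1Nd$ with $X_e=0$. In particular $|U|\ge N$.
\item[(ii)] If $|I|,|I'|\ge(1-2\delta)N$ and $x,y\in\mathbb R^N$, then $B_{I,I'}$ contains at least $c_1Nd$ free pairs with $|\theta_{ij}+x_i+y_j|\ge\varepsilon/16$.
\end{itemize}
For (ii), round each entry of $x$ and $y$ to the grid modulo $8L\varepsilon$, with error at most $\varepsilon/32$.

The third step shows that the fitted probabilities are mostly bounded away from zero and one. Take any $x,y$ with $\ell_\theta(x,y)\le\ell_\theta(0,0)$, and note that $\ell_\theta(0,0)\le CNd$. Let $x^+$ and $x^-$ be the $\lceil\delta N\rceil$th largest and smallest entries of $x$, and define $y^\pm$ likewise. By (i), at least $c_1Nd$ free pairs have $x_i\ge x^+$, $y_j\ge y^+$, and $X_e=0$. Each contributes at least $x^++y^+-2L$ to $\ell_\theta$, all of whose terms are nonnegative. So $x^++y^+\le C$. The pairs with $X_e=1$ give $x^-+y^-\ge-C$ in the same way. The sets $I=\{i:x^-\le x_i\le x^+\}$ and $I'=\{j:y^-\le y_j\le y^+\}$ have at least $(1-2\delta)N$ elements, and $|\theta_{ij}+x_i+y_j|\le C$ on $B_{I,I'}$.

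Now take any $x',y'\in\mathbb R^N$ and apply (ii) to $x-x'$ and $y-y'$. On at least $c_1Nd$ free pairs, the index $\theta_{ij}+x_i+y_j$ is bounded by $C$ and differs from $x'_i+y'_j$ by at least $\varepsilon/16$. Since $\varepsilon\le8L$, the values of $\Lambda$ at the two indices differ by at least $c\varepsilon$. Let $(x,y)$ and $(x',y')$ run through minimizing sequences of $\ell_\theta$ and $\ell_0$. By \eqref{fit}, the vector $z=m^\theta-m^0$ satisfies $\|z\|\ge c\varepsilon\sqrt{Nd}$.

To finish, \eqref{mono}, (A2), and the definition of $S$ give
\[
4\|z\|^2\le\ip{\theta}{z}\le\frac{A\varepsilon}2S(z)+\frac\varepsilon{C_0}\sqrt{LNd}\,\|z\|\le\frac{A\varepsilon}2S(z)+2\|z\|^2
\]
for large $C_0$. So $S(z)\ge4\|z\|^2/(A\varepsilon)\ge c\varepsilon Nd/A$. $\square$

\head{Proof of Theorem 3} Lemma 6 and $\varepsilon\ge C_0A/\sqrt d$ show that on $\mathcal E_d$, outside an event of probability $e^{-cNd}\le e^{-N}$, we have $N\le|U|\le LNd$ and $S(m^\theta-m^0)\ge cC_0N\sqrt d$. These are properties of $Z$. Condition on such a value of $Z$.

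By Theorem 2 with $s=N$, with probability at least $1-e^{-N}$,
\[
S(X-m^0)\ge cC_0N\sqrt d-12N\sqrt{2Ld}.
\]
The critical value in \eqref{analytic} is at most $12N\sqrt{2Ld}$. For large $C_0$ this proves the first bound.

For the second, note that $S(z)\le2\sqrt{|U|}\,\|z\|$ for all $z$. Theorem 2 therefore gives $S(q^\theta-q^0)\ge cC_0N\sqrt d-4N\sqrt{6Ld}$. Also $\sqrt N\le\sigma\le N\sqrt{2Ld}$. For large $C_0$, Theorem 1 applies and bounds the conditional probability of not rejecting by $(R+1)e^{-N^{1/4}}$. $\square$

\subsection{Theorem 4}
\head{Proof of Theorem 4} Part (a) uses the standard second moment calculation for block models (Mossel et al.\ 2015). Put $p=d/N$. Let $D_2$ have link probabilities $p$ and let $D_1$ have link probabilities $p(1+\beta\xi_i\xi_j)$, where $\xi\in\{-1,1\}^N$. Average over uniform $\xi$ and compare with the null distribution $\beta=0$. The chi-square divergence satisfies
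\[
1+\chi^2=\mathbb E\prod_{i<j}\Big(1+\frac{p\beta^2}{1-p}\xi_i\xi_j\Big)\le\mathbb E\exp\Big(p\beta^2\big(\textstyle\sum_i\xi_i\big)^2\Big)\le(1-2\beta^2d)^{-1/2}\le1+2\beta^2d .
\]
So the average power is at most $\alpha+\beta\sqrt d$. With probability at least $1-2e^{-N/18}$, each sign occurs at least $N/3$ times in $\xi$. The stated bound on power therefore holds for some such $\xi$.

It remains to check the conditions for this $\xi$. After moving constants into $\Psi_t$, we have $\mu_2=0$ and $\mu_{ij,1}=\beta'\xi_i\xi_j$, where
\[
\beta'=\operatorname{artanh}\beta+\operatorname{artanh}\frac{p\beta}{1-p}\in[\beta,3\beta].
\]
The tetrad difference is $\beta'(\xi_i-\xi_k)(\xi_j-\xi_l)$. It equals $\pm4\beta'$ for at least a ninth of the tuples, so $\varepsilon\ge\beta'$. Thus (A1) and (A2) hold with $A=1$.

In each network every degree has mean in $[0.45d,1.5d]$ and variance at most $1.5d$, and the expected number of triangles is at most $d^3$. By Markov's inequality, outside an event of probability $300C_0(1/d+d^2/N)$, both networks satisfy
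\[
\sum_i(\deg_i-\mathbb E\deg_i)^2\le\frac{Nd^2}{100C_0},\qquad|\tri|\le\frac{Nd}{100C_0}.
\]
Then $\sum_i\deg_i^2\le2.56Nd^2$. This gives (E1), since $\ln(e+a)\le1+a/e$. It gives (E2) whenever $300C_0d^2/N<1$, and otherwise the claim about $P(\mathcal E_d)$ is trivial. At most $N/(4C_0)$ agents have degree below $d/4$, and at most $N/(2C_0)$ have more than $d/8$ links in triangles. This gives (E3).

For part (b), call $G$ \emph{covered} if each of its links lies in a triangle. A covered network is determined by $(\deg(G),\tri(G))$, because a network with the same triangles contains $G$ and one with the same degrees has as many links. So if $G_1$ and $G_2$ are covered, the point mass at $(G_1,G_2)$ satisfies \eqref{model} and $H_0$, and the test rejects at $(G_1,G_2)$ with probability at most $\alpha$. Two independent uniform draws from $\{G_1,G_2\}$ satisfy the narrower null hypothesis and equal $(G_1,G_2)$ with probability at least $\frac14$, which gives the bound $4\alpha$. Under the stated alternatives, the probability that some pair has no common neighbor in one of the networks is at most $N^2(1-4\ln(N)/N)^{N-2}\le1/N$. Outside this event both networks are covered. $\square$

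\subsection{Theorem 5}
\head{Proof of Theorem 5} The proof dominates the equilibrium distribution by a maximized likelihood, in the manner of Shtarkov (1987). For $a\in\mathbb R^N$, let $P_{a,t}$ be the model with independent links and probabilities $\Lambda(\mu_{ij,t}+a_i+a_j)$. Define
\[
\bar p_t(G)=\sup_aP_{a,t}(G)=\exp\Big(\sum_{ij\in G}\mu_{ij,t}\Big)\,\sup_a\frac{\exp\sum_ia_i\deg_i(G)}{\prod_{i<j}(1+e^{\mu_{ij,t}+a_i+a_j})}.
\]
The last factor depends only on $\deg(G)$. So the sum of $\bar p_t$ over the networks with degree sequence $k$ is $\sup_aP_{a,t}(\deg=k)\le1$. Since $\sum_{n\ge0}1/((n+1)(n+2))=1$, the function
\[
G\mapsto\bar p_t(G)\Big/\prod_i(\deg_i(G)+1)(\deg_i(G)+2)
\]
has total mass at most one. Its normalization $Q_t$ is at least as large, and has the form \eqref{model} with incentives $\mu_t$. Let $Q=Q_1\times Q_2$.

If $(D_1,D_2)=(G_1,G_2)$, the shocks satisfy \eqref{stable} with $G_t$ in place of $D_t$. These inequalities have nonrandom thresholds. Using independence of the shocks and $\Lambda(u+\gamma)\le e^\gamma\Lambda(u)$ for $\gamma\ge0$,
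\begin{equation}\label{dom}
P(D_1=G_1,D_2=G_2)\le\prod_{t=1}^2e^{\Gamma(G_t)}\bar p_t(G_t)\le e^{\kappa(G_1,G_2)}Q(G_1,G_2).
\end{equation}
By Lemma 1, $\kappa$ is a function of $Z$. Apply Theorem 2 under $Q$, conditionally on $Z$, with $\kappa+s$ in place of $s$. With \eqref{dom} this gives
\begin{equation}\label{eqtail}
P\Big(S(X-m^\theta)>12\sqrt{|U|(N+\kappa+s)}\Big)\le\mathbb E_Q\big[e^\kappa e^{-\kappa-s}\big]=e^{-s}.
\end{equation}
Taking $s=\ln(1/\alpha)$ proves that the test has level $\alpha$.

For power, let $\bar\kappa=\varepsilon^2Nd/(C_0A^2)\le64L^2Nd/C_0$. Apply Lemma 6 under $Q$. By \eqref{dom}, the probability that $\mathcal E_d$ occurs, $\kappa\le\bar\kappa$, and $S(m^\theta-m^0)<c\varepsilon Nd/A$ is at most $e^{\bar\kappa-cNd}\le e^{-N}$. Since $\kappa\ge N$ always, on $\mathcal E_d\cap\{\kappa\le\bar\kappa\}$ both the critical value and the threshold in \eqref{eqtail} with $s=N$ are at most
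\[
12\sqrt{3LNd\,\bar\kappa}=12\sqrt{3L/C_0}\;\varepsilon Nd/A .
\]
For large $C_0$ their sum is less than $c\varepsilon Nd/A$. The triangle inequality and \eqref{eqtail} complete the proof. $\square$

\end{document}
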